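\documentclass[envcountsame]{llncs}
\usepackage{fullpage,amsmath,amssymb,booktabs,enumerate,tikz}

\newcommand{\pI}{\mathcal{P}_1}
\newcommand{\pII}{\mathcal{P}_2}
\newcommand{\pl}[1]{\mathcal{P}_{#1}}
\newcommand{\EL}{\mathit{EL}}
\newcommand{\AEG}{\mathit{AE}}
\newcommand{\AEsup}{\overline{\mathit{AE}}}
\newcommand{\AEinf}{\underline{\mathit{AE}}}
\newcommand{\MPsup}{\overline{\mathit{MP}}}
\newcommand{\FC}{\mathit{FC}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Outs}{\mathsf{Outs}}
\newcommand{\NPcoNP}{\mathsf{NP}\cap\mathsf{coNP}}
\newcommand{\PTIME}{\mathsf{P}}
\newcommand{\bbQ}{\mathbb{Q}}

\title{Average-energy games: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an average-energy game, two players move along a weighted graph and compete
over the long-run average of the partial sums of the weights. Bouyer, Markey,
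Randour, Larsen and Laursen proved that both players have optimal memoryless
strategies, and that the winner can be decided in $\NPcoNP$, and in polynomial
time when there is only one player.

We give a short and self-contained proof of this theorem. We label each history
by two numbers, stop the game at the first repeated state, and keep for every
state the lexicographically largest label allowed by a winning strategy. These
maxima describe a memoryless strategy and certify it, at the cost of one
comparison per edge. The proof needs no lifting theorem, discounted game or
linear program, and no prior study of one-player games.
\end{abstract}

\section{Introduction}

\paragraph{Quantitative games.}
Games on weighted graphs model a controller that manages a resource against a
hostile environment. For mean-payoff and energy objectives, two facts underlie
the theory: the players need no memory, and a win has a small witness that can
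be checked edge by edge~\cite{EM79,GKK88,BFLMS08,BCDGR11}.

\paragraph{Average-energy games.}
The \emph{average-energy} ($\AEG$) of a play measures how much of the resource
is held in stock in the long run. Bouyer et al.~\cite{BMRLL} showed that $\AEG$
games are memoryless determined, that they lie in $\NPcoNP$ (in $\PTIME$ for one
player), and that mean-payoff games reduce to them. This is the theorem that we
reprove. What makes it delicate is that a cycle cannot be judged on its own: its
worth depends on the order of its weights and on the energy with which it is
entered.

\paragraph{Motivating example.}
In Fig.~\ref{fig:ex}, the controller wants average-energy at most~$0$. Both
cycles through~$u$ have weight zero. The self-loop is good enough if $u$ is
reached with energy~$0$. If $u$ is reached with energy~$1$, he has to use the
other cycle, whose levels $-1,1$ average to~$0$. The choice made after the
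\emph{worse} history also works after the better one. Our proof applies this
idea to all states at once, with a suitable order on histories.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[->,>=stealth,
  c/.style={draw,circle,minimum size=7mm},
  r/.style={draw,rectangle,minimum size=7mm}]
\node[r] (s) at (0,0) {$s$};
\node[c] (x) at (1.5,-0.9) {$x$};
\node[c] (u) at (3,0) {$u$};
\node[c] (y) at (5.5,0) {$y$};
\draw (-0.9,0) -- (s);
\draw (s) -- node[above] {$1$} (u);
\draw (s) -- node[below left] {$0$} (x);
\draw (x) -- node[below right] {$0$} (u);
\draw (u) to[loop above] node {$0$} (u);
\draw (u) to[bend left] node[above] {$-2$} (y);
\draw (y) to[bend left] node[below] {$2$} (u);
\end{tikzpicture}
\caption{The controller $\pI$ owns the circles and his opponent $\pII$ owns the
square.}
\label{fig:ex}
\end{figure}

\paragraph{Contributions.}
Table~\ref{tab:proofs} compares our argument with the earlier ones.

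A) We prove memoryless determinacy (Thm.~\ref{thm:det}) from two short lemmas.
The strategies are optimal from all states simultaneously, against arbitrary
opponents, and for both the $\limsup$ and the $\liminf$ payoff. The only game
that we solve along the way is played on a finite tree.

B) The same lemmas give $\NPcoNP$-membership (Thm.~\ref{thm:np}), with a witness
made of two numbers per state. We also recall the reduction from mean-payoff
games (Thm.~\ref{thm:mp}), to which we add nothing.

C) In one-player games, the Bellman--Ford iteration finds the witness with
$\mathcal{O}(|S|\cdot|E|)$ arithmetic operations (Thm.~\ref{thm:one}).

The variants with bounds on the energy, studied in~\cite{BMRLL,BHMRZ17}, are
separate problems and are not treated here.

\begin{table}[t]
\centering\small
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\toprule
 & Bouyer et al.~\cite{BMRLL} & Boros et al.~\cite{BEGM14,BEGM15} & this paper\\
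\midrule
one-player optimality & induction on edges & best-response theorem & not needed\\
two-player determinacy & lifting theorem of~\cite{GZ05} & discounted games & finite tree\\
one-player algorithm & linear programs & linear programs & Bellman--Ford\\
\bottomrule
\end{tabular}
\vspace{1mm}
\caption{Ingredients of the proofs.}
\label{tab:proofs}
\end{table}

\paragraph{Related work.}
The payoff is due to Thuijsman and Vrieze~\cite{TV87}. We know of two earlier
proofs of memoryless determinacy, and both have two stages. Bouyer et
al.~\cite{BMRLL} settle one-player games by cycle decompositions and an
induction on edges, then invoke a theorem of Gimbert and Zielonka~\cite{GZ05}.
Boros et al.~\cite{BEGM14,BEGM15} obtain a saddle point among memoryless
strategies from discounted games, and prove separately that best responses need
no memory. Their results go further than ours, covering stochastic games and
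higher iterated sums. They also remark in~\cite{BEGM14} that the result can be
derived from the general criteria of~\cite{GZ04}; see~\cite{BMRLL} for why these
do not apply directly.

Our ingredients are borrowed. Stopping at the first cycle is the idea of
Ehrenfeucht and Mycielski~\cite{EM79}, developed by Aminof and Rubin~\cite{AR17}
for conditions that look at the cycle only. Our condition also looks at the path
leading to the cycle, which in general can force the players to use
memory~\cite{Zyn26}. Copying the move made after an extremal history is familiar
from parity games~\cite{EJ91} and energy games~\cite{BFLMS08}, and Ohlmann gives
a general form of this \emph{folding}~\cite[Thm.~3.2]{Ohl23}. Our certificates
are two-level analogues of potentials and progress
measures~\cite{GKK88,BCDGR11}, in the spirit of the nested optimality equations
of dynamic programming~\cite{Vei69}. The iterated sums that form our labels
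appear in the analysis of cycle deletion in~\cite{BEGM14}. What we have not found
elsewhere is the combination: a single order on labels both decides the
first-cycle game and selects the histories to copy.

Recent preprints announce polynomial-time algorithms for mean-payoff and
deterministic discounted games~\cite{Com26,LXF26}. Through the reduction
of~\cite{BEGM14}, an algorithm of the latter kind places two-player $\AEG$ games
in~$\PTIME$. That route is far longer than ours, and we do not use it.

\section{Preliminaries}

\paragraph{Graph games.}
A \emph{game} $G=(S_1,S_2,E,w)$ consists of a finite set of states
$S=S_1\uplus S_2$, a set of edges $E\subseteq S\times S$ in which every state
has a successor, and weights $w\colon E\to\mathbb{Z}$ of absolute value at
most~$W$. Player $\pl{i}$ picks the successor at the states of~$S_i$. The game
is \emph{one-player} if $S_1$ or $S_2$ is empty. A \emph{play} is an infinite
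path $\pi=s_0s_1\ldots$, and a \emph{prefix} is a finite path, possibly a single
state. For a play or a prefix~$\pi$, we write $\pi(n)=s_0\ldots s_n$.

\paragraph{Payoffs of plays.}
The \emph{energy level} is $\EL(\pi(n))=\sum_{i<n}w(s_i,s_{i+1})$. The
\emph{mean-payoff} and the \emph{average-energy} are
\[
\MPsup(\pi)=\limsup_{n\to\infty}\frac1n\EL(\pi(n)),\qquad
\AEsup(\pi)=\limsup_{n\to\infty}\frac1n\sum_{i=1}^{n}\EL(\pi(i)).
\]
Replacing $\limsup$ by $\liminf$ in the latter defines $\AEinf$. Player $\pI$
minimizes and $\pII$ maximizes.

\paragraph{Strategies.}
A \emph{strategy} $\sigma$ of $\pl{i}$ assigns a successor to each prefix ending
in~$S_i$. It is \emph{memoryless} if it depends on the last state only. A play
or prefix is \emph{consistent} with $\sigma$ if all moves of $\pl{i}$ in it
follow~$\sigma$. The consistent plays from $s$ form the set $\Outs(s,\sigma)$.

\paragraph{Objectives.}
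Given a state $s$ and a threshold $t\in\bbQ$, we say that $\pI$ \emph{wins}
$\AEG(s,t)$ if he has a strategy $\sigma$ with $\AEsup(\pi)\le t$ for all
$\pi\in\Outs(s,\sigma)$. Likewise, $\pII$ wins if he can ensure $\AEsup(\pi)>t$.
At most one of them wins. All our proofs remain valid if $\AEinf$ is used in
this definition.

\paragraph{Duality.}
The \emph{dual} of $G$ is $G^*=(S_2,S_1,E,-w)$. The payoff $\AEsup$ of a play in
$G^*$ is the opposite of its payoff $\AEinf$ in~$G$.

\section{Average-Energy}

We study the following question, with all numbers written in binary.

\begin{problem}[$\AEG$]
Given $G$, $s\in S$ and $t\in\bbQ$, does $\pI$ win $\AEG(s,t)$?
\end{problem}

Sect.~\ref{sec:tools} defines a finite game and a notion of certificate, and
proves the two lemmas that link them to the average-energy. Sect.~\ref{sec:two}
deduces the results on two-player games, and Sect.~\ref{sec:one} gives the
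one-player algorithm.

\subsection{First cycles and certificates}
\label{sec:tools}

\paragraph{Labels.}
For a threshold $t$, the \emph{label} of a prefix $\rho=s_0\ldots s_n$ is
\[
\lambda_t(\rho)=\Bigl(\EL(\rho)-t,\ \sum_{i=1}^{n}\bigl(\EL(\rho(i))-t\bigr)\Bigr)\in\bbQ^2 .
\]
A single state has label $(-t,0)$. Appending an edge of weight $c$ turns the
label $(e,a)$ into
\[
(e,a)\oplus c=(e+c,\ a+e+c).
\]
We order $\bbQ^2$ lexicographically: $(e,a)\preceq(e',a')$ if $e<e'$, or if
$e=e'$ and $a\le a'$.

\paragraph{The first-cycle game.}
The game $\FC(s,t)$ starts in $s$ and stops as soon as a state is repeated. It
thus ends with a prefix $\rho=s_0\ldots s_k$ such that $s_k=s_j$ for one $j<k$.
This prefix is \emph{good for $\pI$} if
$\lambda_t(\rho)\preceq\lambda_t(\rho(j))$, and \emph{good for $\pII$} if
$\lambda_t(\rho)\succeq\lambda_t(\rho(j))$. In words, $\pI$ wants a negative
cycle, or a zero cycle along which the energy averages to at most~$t$.

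A player \emph{wins} $\FC(s,t)$ if he can force an ending that is good for him.
The game tree is finite and each leaf is good for someone. Hence, by backward
induction, \emph{at least one player wins $\FC(s,t)$}. Negating the weights and
the threshold negates all labels, so $\pII$ wins $\FC(s,t)$ in $G$ if and only
if $\pI$ wins $\FC(s,-t)$ in~$G^*$.

\paragraph{Certificates.}
Let $\varphi$ be a partial map from $S$ to $\bbQ^2$, written
$\varphi(u)=(e(u),a(u))$. An edge $(u,v)$ is \emph{safe} if both of its ends are
in the domain of $\varphi$ and
\[
\varphi(u)\oplus w(u,v)\preceq\varphi(v).
\]
We call $\varphi$ a \emph{certificate} if, for each $u$ in its domain, some edge
leaving $u$ is safe when $u\in S_1$, and all edges leaving $u$ are safe when
$u\in S_2$. It \emph{covers} $(s,t)$ if $s$ is in its domain and $e(s)\ge -t$.
With each certificate we associate a memoryless strategy $\sigma_\varphi$
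of~$\pI$, which takes a safe edge inside the domain and any edge outside.

The first lemma builds a certificate by looking at the worst history of each
state.

\begin{lemma}[\textbf{Folding}]
\label{lem:fold}
Let $I$ be a finite set of pairs $(s,t)$ such that $\pI$ wins $\FC(s,t)$. Some
certificate covers all pairs of~$I$. Each of its values is a label
$\lambda_t(\rho)$, where $t$ occurs in $I$ and $\rho$ has fewer than $|S|$
edges.
\end{lemma}

\begin{proof}
For each $(s,t)\in I$, fix a winning strategy $\tau_{s,t}$ in $\FC(s,t)$. Call
$(t,\rho)$ a \emph{position} if $\rho$ repeats no state, starts in some $s$ with
$(s,t)\in I$, and is consistent with~$\tau_{s,t}$. There are finitely many
positions. For each state $v$ in which some position ends, put
\[
\varphi(v)=\max\,\{\lambda_t(\rho)\mid (t,\rho)\text{ is a position ending in }v\}.
\]
If $(s,t)\in I$, then $(t,s)$ is a position, so $\varphi(s)\succeq(-t,0)$ and
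$e(s)\ge-t$.

Let $u$ be in the domain, and let the position $(t,\rho)$, starting in~$s$,
attain $\varphi(u)$. Let $v=\tau_{s,t}(\rho)$ if $u\in S_1$, and let $v$ be any
successor of $u$ if $u\in S_2$. Then $\rho\cdot v$ is consistent with
$\tau_{s,t}$, and $\varphi(u)\oplus w(u,v)=\lambda_t(\rho\cdot v)$. There are
two cases.
\begin{itemize}
\item If $v$ does not occur in $\rho$, then $(t,\rho\cdot v)$ is a position, so
$\lambda_t(\rho\cdot v)\preceq\varphi(v)$.
\item If $v$ occurs in $\rho$ at index $j$, then $\rho\cdot v$ ends $\FC(s,t)$
and is good for~$\pI$. Since $(t,\rho(j))$ is a position, we get
$\lambda_t(\rho\cdot v)\preceq\lambda_t(\rho(j))\preceq\varphi(v)$.
\end{itemize}
In both cases $(u,v)$ is safe, so $\varphi$ is a certificate.\qed
\end{proof}

\paragraph{Illustration.}
In Fig.~\ref{fig:ex}, player $\pI$ wins $\FC(s,0)$ by moving to $y$ after $su$
and by looping after~$sxu$. These two prefixes have labels $(1,1)$ and $(0,0)$.
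Folding gives $\varphi(u)=(1,1)$, $\varphi(y)=(-1,0)$ and
$\varphi(s)=\varphi(x)=(0,0)$. All edges are safe except the self-loop, for which
$\varphi(u)\oplus0=(1,2)$. So $\sigma_\varphi$ always moves from $u$ to~$y$.

\medskip
The second lemma is the only place where we reason about arbitrary infinite
plays.

\begin{lemma}[\textbf{Soundness}]
\label{lem:sound}
If a certificate $\varphi$ covers $(s,t)$, then $\AEsup(\pi)\le t$ for all
$\pi\in\Outs(s,\sigma_\varphi)$.
\end{lemma}

\begin{proof}
The play $\pi=s_0s_1\ldots$ stays in the domain of $\varphi$ and uses safe edges
only. Hence $\delta_n=e(s_{n+1})-e(s_n)-w(s_n,s_{n+1})$ is non-negative for
all~$n$. Summing, and using $-e(s_0)\le t$, we obtain
\begin{equation}
\label{eq:el}
\EL(\pi(n))\ \le\ t+e(s_n)-\sum_{i<n}\delta_i .
\end{equation}
As the game is finite, $e(s_n)$, $a(s_n)$ and $\delta_n$ take finitely many
values. So if $\delta_n>0$ infinitely often, then $\EL(\pi(n))$ tends to
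$-\infty$, and $\AEsup(\pi)=-\infty$.

Otherwise, $\delta_n=0$ for all $n\ge m$, for some~$m$. For these $n$, the first
coordinates in the safety condition are equal, and the second ones give
$a(s_n)+e(s_{n+1})\le a(s_{n+1})$. Together with Eq.~\eqref{eq:el}, this yields
\[
\sum_{i=m+1}^{n}\bigl(\EL(\pi(i))-t\bigr)\ \le\ \sum_{i=m+1}^{n}e(s_i)\ \le\ a(s_n)-a(s_m).
\]
The right-hand side is bounded. Dividing by $n$ gives $\AEsup(\pi)\le t$.\qed
\end{proof}

\subsection{Two-player games}
\label{sec:two}

\paragraph{Memoryless determinacy.}
We apply the two lemmas once for each player.

\begin{theorem}
\label{thm:det}
In every game, there are memoryless strategies $\sigma_1$ of $\pI$ and
$\sigma_2$ of $\pII$, and a map $\val\colon S\to\bbQ\cup\{-\infty,+\infty\}$,
such that for all $s\in S$, $\pi_1\in\Outs(s,\sigma_1)$ and
$\pi_2\in\Outs(s,\sigma_2)$,
\[
\AEsup(\pi_1)\ \le\ \val(s)\ \le\ \AEinf(\pi_2).
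\]
Thus $\sigma_1$ wins $\AEG(s,t)$ if $\val(s)\le t$, and $\sigma_2$ wins it
otherwise. Every finite value is a fraction with denominator at most~$|S|$.
\end{theorem}

\begin{proof}
We claim that a single memoryless strategy $\sigma_1$ ensures $\AEsup\le t$
from~$s$ for every pair $(s,t)$ such that $\pI$ wins $\FC(s,t)$. If not, each of
the finitely many memoryless strategies fails on some such pair. Choose one pair
for each of them, and cover these pairs by a certificate $\varphi$ using
Lem.~\ref{lem:fold}. By Lem.~\ref{lem:sound}, the memoryless strategy
$\sigma_\varphi$ fails on none of them, a contradiction. Applied to~$G^*$, the
claim gives a memoryless strategy $\sigma_2$ of $\pII$ that ensures
$\AEinf\ge t$ from $s$ whenever $\pII$ wins $\FC(s,t)$.

Fix $s$. Let $\alpha$ be the supremum of $\AEsup$ on $\Outs(s,\sigma_1)$, and
$\beta$ the infimum of $\AEinf$ on $\Outs(s,\sigma_2)$. The play $\pi$ from $s$
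consistent with both strategies satisfies
$\beta\le\AEinf(\pi)\le\AEsup(\pi)\le\alpha$. For each rational~$t$, some player
wins $\FC(s,t)$, so $\alpha\le t$ or $t\le\beta$. No rational lies strictly
between $\beta$ and~$\alpha$, hence $\alpha=\beta$. We call this number
$\val(s)$.

Finally, $\val(s)=\AEsup(\pi)$, and $\pi$ eventually repeats a simple cycle. If
the cycle has non-zero weight, the value is infinite. Otherwise the energy
levels are eventually periodic, and the value is the mean of at most $|S|$
integers.\qed
\end{proof}

\paragraph{Solving average-energy games.}
Both players may win the first-cycle game when the threshold equals the value.
We avoid this by moving the threshold slightly. For $t=p/q$ with $q\ge1$, let
$t'=t+1/(2q|S|)$. A fraction with denominator at most $|S|$ that exceeds $t$
does so by at least $1/(q|S|)$, so no value lies in $(t,t']$. In the next lemma,
a certificate \emph{for $\pI$} is one covering $(s,t')$ in~$G$, and a
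certificate \emph{for $\pII$} is one covering $(s,-t')$ in~$G^*$.

\begin{lemma}
\label{lem:equiv}
For $i\in\{1,2\}$, these three statements are equivalent.
\begin{enumerate}[A.]
\item $\pl{i}$ wins $\AEG(s,t)$.
\item $\pl{i}$ wins $\FC(s,t')$.
\item There is a certificate for $\pl{i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lem.~\ref{lem:fold}, applied to $G$ or $G^*$, gives B $\Rightarrow$ C. Assume C.
By Lem.~\ref{lem:sound}, if $i=1$ then $\val(s)\le t'$, hence $\val(s)\le t$;
and if $i=2$ then $\val(s)\ge t'>t$. So A holds by Thm.~\ref{thm:det}. If B
fails, then the opponent wins $\FC(s,t')$. He then wins $\AEG(s,t)$ by the
implications just proved, so A fails.\qed
\end{proof}

\begin{theorem}
\label{thm:np}
Deciding the winner of a two-player $\AEG$ game is in $\NPcoNP$.
\end{theorem}

\begin{proof}
Exactly one player wins. By Lem.~\ref{lem:equiv}, only that player has a
certificate, and he wins $\FC(s,t')$. By Lem.~\ref{lem:fold}, he has a
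certificate made of labels of prefixes with fewer than $|S|$ edges. Their
coordinates are integer multiples of $1/(2q|S|)$, of absolute value at most
$|S|^2W+|S|\cdot|t'|$, so they have polynomially many bits. Checking the
certificate takes one comparison of labels per edge, and one more comparison
at~$s$.\qed
\end{proof}

The matching hardness result uses the edge-splitting construction
of~\cite{BMRLL,BEGM15}.

\begin{theorem}
\label{thm:mp}
Deciding whether $\pI$ can ensure $\MPsup\le t$ reduces in polynomial time to
the $\AEG$ problem.
\end{theorem}

\begin{proof}
Subdivide each edge of weight $c$ by a new state of $\pI$, and give the two
halves weights $2c$ and~$-2c$. The new states offer no choice, so plays and
strategies of the two games correspond. A play $\pi$ with weights
$c_0,c_1,\ldots$ becomes a play $\pi'$ with energy levels
$2c_0,0,2c_1,0,\ldots$ The first $2n-1$ of these levels sum to $2\EL(\pi(n))$,
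and so do the first~$2n$. Hence $\AEsup(\pi')=\MPsup(\pi)$.\qed
\end{proof}

\subsection{One-player games}
\label{sec:one}

\paragraph{Polynomial-time algorithm.}
For the player who owns no state, the search for a certificate is a longest-path
computation on labels.

\begin{theorem}
\label{thm:one}
One-player $\AEG$ games can be solved with $\mathcal{O}(|S|\cdot|E|)$ arithmetic
operations on numbers of polynomial size, hence in~$\PTIME$.
\end{theorem}

\begin{proof}
It suffices to decide whether the player who owns no state satisfies the
equivalent statements B and C of Lem.~\ref{lem:equiv}. If he is~$\pI$, let
$r=t'$. If he is~$\pII$, pass to $G^*$ and let $r=-t'$. We now have
$S_1=\emptyset$, and we know that $\pI$ wins $\FC(s,r)$ if and only if some
certificate covers $(s,r)$.

Let $\varphi_k(v)$ be the largest label $\lambda_r(\rho)$ of a prefix $\rho$
from $s$ to $v$ with at most $k$ edges, undefined if there is no such prefix.
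Each map $x\mapsto x\oplus c$ preserves~$\preceq$. Therefore, ignoring undefined
terms,
\[
\varphi_{k+1}(v)=\max\Bigl(\{\varphi_k(v)\}\cup\{\varphi_k(u)\oplus w(u,v)\mid(u,v)\in E\}\Bigr).
\]
We compute $\varphi_0,\ldots,\varphi_N$ for $N=|S|$, which fits in the stated
bounds, and test whether $\varphi_N=\varphi_{N-1}$.

If the test succeeds, the recurrence shows that every edge out of a state in the
domain of $\varphi_{N-1}$ is safe. Also $\varphi_{N-1}(s)\succeq(-r,0)$, so
$\varphi_{N-1}$ is a certificate covering $(s,r)$.

Conversely, suppose that $\pI$ wins $\FC(s,r)$. As he makes no choice, every
ending of that game is good for him. A prefix from $s$ with $N$ edges repeats a
state. Delete its first cycle. This does not decrease the label at the point of
deletion, nor at the end of the prefix, since $\oplus$ preserves~$\preceq$. We
obtain a shorter prefix with the same ends and a label at least as large. Hence
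$\varphi_N=\varphi_{N-1}$.\qed
\end{proof}

\section{Conclusion}

The average-energy of a cycle depends on the history, but two numbers record all
that matters about that history. Once these pairs are ordered lexicographically,
memoryless determinacy and $\NPcoNP$-membership follow from backward induction,
a maximum over finitely many prefixes and a telescoping sum. The proof of
Lem.~\ref{lem:fold} uses only that labels are totally ordered and updated edge
by edge. For another payoff with such labels, the work would therefore lie in
finding an analogue of Lem.~\ref{lem:sound}.

\end{document}
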